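\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{Def}{Definition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[The number of infinite geodesics from the origin]{A short proof that the number of infinite geodesics from the origin is constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
First-passage percolation defines a random distance on $\Z^d$, and an infinite geodesic is an infinite path whose finite segments are all shortest paths. Nakajima proved that, for useful weight distributions with an exponential moment, the number of distinct infinite geodesics from the origin almost surely equals the number in the whole lattice, and is therefore deterministic. We give a short proof that resamples a single edge. One argument covers bounded and unbounded weights, with or without atoms, and a finite mean is enough.
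\end{abstract}

\maketitle

\section{Introduction}
In first-passage percolation, which goes back to Hammersley and Welsh \cite{HW65}, the edges of $\Z^d$ receive independent random lengths and one studies the resulting distance. A basic question is how many infinite geodesics leave the origin. In the plane, Newman \cite{New95} showed that there are infinitely many under a curvature hypothesis on the limit shape. For continuous weights, the work of Hoffman \cite{Hoff08} and of Damron and Hanson \cite{DH14} gives at least four without that hypothesis. We refer to \cite{50} for background. As far as we know, a finite number has not been excluded in general, so it is natural to ask whether the number is at least deterministic. Ahlberg and Hoffman \cite{AH16} proved this for $d=2$ and continuous weights. Nakajima \cite{Nak18} proved it in every dimension, for all useful distributions with an exponential moment, and Ahlberg \cite{Ahl20} applied his theorem to competing growth.

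The proof in \cite{Nak18} is the only one we know in this generality. It lowers weights along a geodesic from a vertex $v$, by a total amount exceeding the passage time from $0$ to $v$, and it is divided into three cases. For bounded weights it needs long runs of heavy edges on geodesics, which are obtained by a separate block construction. For distributions with atoms it needs two successive resampling arguments. We show that it is enough to lower one edge by a fixed amount, which may be small. The three cases, the block construction, the inductively chosen scales and the concentration inequalities then become unnecessary.

\subsection{Setting}
Let $d\ge2$ and let $E^d$ be the set of nearest-neighbour edges of $\Z^d$. The weights $\tau=\{\tau_e\}_{e\in E^d}$ are non-negative and i.i.d.\ with distribution $F$. All paths are self-avoiding. For a finite path $\gamma$ and vertices $x,y$, put
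$$t(\gamma)=\sum_{e\in\gamma}\tau_e,\qquad t(x,y)=\inf_{\gamma:x\to y}t(\gamma).$$
A path attaining the infimum is \emph{optimal}. An \emph{infinite geodesic} is an infinite path $\Gamma=(x_0,x_1,\dots)$ whose finite sub-paths are all optimal. We write $\I$ for the set of infinite geodesics, and $\I(v)$ for the set of those with $x_0=v$.

Two infinite geodesics are \emph{distinct} if they have only finitely many vertices in common. Set
\begin{align*}
\cN&=\sup\{k\in\N\mid \I\text{ has $k$ pairwise distinct members}\},\\
\cN_v&=\sup\{k\in\N\mid \I(v)\text{ has $k$ pairwise distinct members}\}.
\end{align*}
Clearly $\cN_v\le\cN$. The variable $\cN$ is translation invariant, hence almost surely constant. Remark~\ref{conv} compares these conventions with those of \cite{Nak18}.

\subsection{Main results}
Let $F^-$ be the infimum of the support of $F$. Let $p_c(d)$ and $\vec p_c(d)$ be the thresholds of bond percolation and of oriented bond percolation on $\Z^d$. The following condition comes from \cite{BK93}.

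\begin{Def}
We call $F$ \emph{useful} if either $F^-=0$ and $\P(\tau_e=0)<p_c(d)$, or $F^->0$ and $\P(\tau_e=F^-)<\vec p_c(d)$.
\end{Def}

\begin{thm}\label{main}
Let $F$ be useful with $\E\tau_e<\infty$. Then, almost surely,
$$\cN_v=\cN\quad\text{for all }v\in\Z^d.$$
In particular, each $\cN_v$ is almost surely constant.
\end{thm}

\begin{remark}
This is \cite[Theorem 1]{Nak18}, with the exponential moment replaced by a finite mean. The proof quotes three standard results on finite paths, which are stated in the Appendix.
\end{remark}

\subsection{Notation and terminology}
\begin{itemize}
\item We set $B_n=\{x\in\Z^d\mid |x|_1\le n\}$, and $\sharp$ denotes cardinality.
\item Two infinite paths \emph{share a tail} if they coincide after a finite initial segment is removed from each.
\item A prime marks an object computed in a second configuration $\tau'$, as in $t'(x,y)$.
\item A \emph{cylinder event} is an event that depends on finitely many weights.
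\item Probability spaces are completed. Our events are countable Boolean combinations of projections of Borel sets, so they are measurable.
\end{itemize}

\section{Proof}
\subsection{Heuristic}
Along an infinite geodesic $\Gamma$ from $v$, the difference $D(x)=t(0,x)-t(v,x)$ decreases to a limit. If the limit is attained, $\Gamma$ shares a tail with an infinite geodesic from $0$. So when $\cN_0<\infty$, there are only finitely many attained limits, and they are all values of $D$ in some ball.

Suppose that the limit along $\Gamma$ is not attained. Far out, $D$ has almost stopped decreasing, so a path from $0$ loses almost nothing by following $\Gamma$. If we lower one distant edge of $\Gamma$ by a fixed amount, the optimal paths from $0$ to all later vertices of $\Gamma$ must use that edge. This freezes $D$ at a value that does not occur in the ball. There are at least $cn$ such edges to choose from within distance $n$. Conversely, the new configuration leaves only $O(n)$ candidates for the chosen edge, because boundedly many distinct geodesics from $0$ avoid it. Thus a distant change of bounded cost destroys our event. Since every event is close to a cylinder event, ours must have probability zero.

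Lowering weights along $\Gamma$ and double counting pivotal edges are ideas of Nakajima. Our pivotal edges are those of the first resampling argument in \cite[Section 2.4]{Nak18}, except that we define them at $0$ and not at the starting point of $\Gamma$. The limit of $D$ is a Busemann function, as used by Hoffman \cite{Hoff08}. Playing a distant pivotal edge against a cylinder approximation is a device of Lyons and Schramm \cite{LS99}. What we add is the use of the attained limits of $D$ to detect a small change of one weight.

\subsection{Proof for general distributions}
Assume from now on that $F$ is useful and has finite mean. We need the following known facts, whose short proof is in the Appendix.

\begin{lem}\label{finite}
There are constants $b>F^-$, $c>0$ and $L\in\N$ such that, almost surely:
\begin{enumerate}
\item[(i)] $t(0,x)\to\infty$ as $|x|_1\to\infty$;
\item[(ii)] for all large $n$, every optimal path from $0$ to a vertex of $B_n$ has fewer than $Ln$ edges;
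\item[(iii)] for each $v$ and all large $n$, every optimal path from $v$ to a vertex $x$ with $|x|_1=n$ has at least $cn$ edges of weight at least $b$.
\end{enumerate}
\end{lem}

We consider only configurations satisfying (i). This property survives a change of one weight, and it implies that any two vertices are joined by an optimal path. Fix $\delta\in(0,b-F^-)$, so that
$$p=\P(\tau_e\le b-\delta)>0.$$

Fix $v\in\Z^d$ and put $D(x)=t(0,x)-t(v,x)$. If $(x_0,x_1,\dots)\in\I(v)$ and $i\le m$, then $t(v,x_m)=t(v,x_i)+t(x_i,x_m)$, and therefore
\begin{equation}\label{slack}
D(x_i)-D(x_m)=t(0,x_i)+t(x_i,x_m)-t(0,x_m)\ge0 .
\end{equation}
As $|D|\le t(0,v)$, the sequence $D(x_i)$ is non-increasing and has a finite limit.

\begin{Def}
We call $(x_0,x_1,\dots)\in\I(v)$ \emph{good} if $D(x_i)$ is eventually constant, and \emph{bad} otherwise. Let $S$ be the set of the eventual values of $D$ along the good members of $\I(v)$.
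\end{Def}

\begin{lem}\label{good}
Every good $\Gamma\in\I(v)$ shares a tail with a member of $\I(0)$. Moreover, if $\cN_0<\infty$, then $\sharp S\le\cN_0$.
\end{lem}
\begin{proof}
Suppose that $D$ is constant on the tail $(x_i)_{i\ge j}$ of $\Gamma$. Follow an optimal path from $0$ to $x_j$ until it first meets this tail, and from there follow $\Gamma$. By \eqref{slack}, the resulting path is optimal from $0$ to $x_m$ for all large $m$, so it belongs to $\I(0)$. Good geodesics with different eventual values of $D$ are distinct, and hence so are the members of $\I(0)$ built from them.
\end{proof}

For $k\in\N$, define the event
$$\cA=\cA_{v,k}=\{\cN_0\le k\}\cap\{S\subset D(B_k)\}\cap\{\I(v)\text{ has a bad member}\},$$
where $D(B_k)=\{D(z)\mid z\in B_k\}$.

\begin{prop}\label{null}
$\P(\cA_{v,k})=0$ for all $v\in\Z^d$ and $k\in\N$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{main}]
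By translation invariance, it suffices to show that $\cN\le\cN_0$ almost surely on $\{\cN_0<\infty\}$. On this event $S$ is a finite set of values of $D$, so $\cN_0\le k$ and $S\subset D(B_k)$ for large $k$. Proposition~\ref{null} then shows that, almost surely on this event, no $\I(v)$ has a bad member. By Lemma~\ref{good}, every infinite geodesic shares a tail with a member of $\I(0)$. Being distinct depends only on tails, so $\cN\le\cN_0$.
\end{proof}

It remains to prove Proposition~\ref{null}. We keep $v$ and $k$ fixed.

\begin{Def}
A \emph{frame} is a family of $\min\{\cN_0,k+1\}$ pairwise distinct members of $\I(0)$. An edge $e$ is \emph{$n$-pivotal} if every frame has a member with $e$ among its first $Ln$ edges.
\end{Def}

A frame always exists, and by looking at any one frame we get
\begin{equation}\label{few}
\sharp\{e\in E^d\mid e\text{ is $n$-pivotal}\}\le(k+1)Ln .
\end{equation}
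The next lemma is deterministic.

\begin{lem}\label{lower}
Let $\tau\in\cA$ and let $\Gamma=(x_0,x_1,\dots)\in\I(v)$ be bad. The following holds for all large $i$. If $\tau'$ is obtained from $\tau$ by lowering the weight of $e=\{x_i,x_{i+1}\}$ by an amount $s$ with $\delta\le s\le\tau_e$, then $\tau'\notin\cA$, and every frame of $\tau'$ has a member that uses $e$.
\end{lem}

\begin{proof}
Since $\Gamma$ is bad, the monotone convergent sequence $D(x_i)$ takes each value only finitely often. Together with Lemma~\ref{finite}(i), this shows that all large $i$ satisfy
\begin{align}
&D(x_i)-D(x_m)<\delta\quad\text{for all }m>i,\label{c1}\\
&D(x_i)\notin D(B_k),\label{c2}\\
&t(u,z)\le t(u,x_i)\quad\text{for all }u\in\{0,v\}\text{ and }z\in B_k.\label{c3}
\end{align}
Fix such an $i$, and let $\tau'$ be as in the statement. Because $t'\le t$, a $\tau'$-optimal path that avoids $e$ is also $\tau$-optimal.

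\smallskip
\underline{Step 1}: \emph{For $m>i$, every $\tau'$-optimal path from $0$ to $x_m$ uses $e$.}

By \eqref{slack} and \eqref{c1},
$$t'(0,x_m)\le t(0,x_i)+t(x_i,x_m)-s<t(0,x_m),$$
whereas a path from $0$ to $x_m$ that avoids $e$ has $\tau'$-time at least $t(0,x_m)$.

\smallskip
\underline{Step 2}: \emph{For $\tau'$, the path $\Gamma$ is a good infinite geodesic, and $D'(x_i)\in S'$.}

The time of any path drops by at most $s$, and for $m>i$ the time of $(x_0,\dots,x_m)$ drops by exactly $s$. Hence $\Gamma\in\I'(v)$. By Step 1, a $\tau'$-optimal path from $0$ to $x_m$ visits $x_i$. So \eqref{slack}, applied to $\tau'$, gives $D'(x_m)=D'(x_i)$ for all $m>i$.

\smallskip
\underline{Step 3}: \emph{$\tau'\notin\cA$.}

Let $u\in\{0,v\}$. Then $t(u,x_{i+1})\ge t(u,x_i)$. This is clear for $u=v$, and for $u=0$ it follows from \eqref{c1}, since
$$t(0,x_{i+1})-t(0,x_i)=\tau_e-\bigl(D(x_i)-D(x_{i+1})\bigr)>\tau_e-\delta\ge0 .$$
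A path from $u$ that uses $e$ must first reach an endpoint of $e$, so its $\tau'$-time is at least $t(u,x_i)$. Consequently $t'(u,z)=t(u,z)$ whenever $t(u,z)\le t(u,x_i)$. By \eqref{c3}, we get $D'=D$ on $B_k\cup\{x_i\}$. Now \eqref{c2} and Step 2 give $D'(x_i)\in S'\setminus D'(B_k)$, so $\tau'\notin\cA$.

\smallskip
\underline{Step 4}: \emph{Every frame of $\tau'$ has a member that uses $e$.}

Suppose that all members of some frame of $\tau'$ avoid $e$. They are then infinite geodesics for $\tau$ as well, so there are at most $\cN_0\le k$ of them. By the definition of a frame, their number is therefore $\cN_0'$. By Step 1, none of them visits any $x_m$ with $m>i$. But by Step 2 and Lemma~\ref{good}, some member of $\I'(0)$ shares a tail with $\Gamma$. Adding it to the frame gives $\cN_0'+1$ pairwise distinct members of $\I'(0)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{null}]
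Let $\tau^*$ be an independent copy of $\tau$, and let $\tau^{(e)}$ be $\tau$ with $\tau_e$ replaced by $\tau_e^*$. Put
$$q_n(e)=\P\bigl(\tau^{(e)}\notin\cA\text{ and $e$ is $n$-pivotal for }\tau^{(e)}\,\big|\,\tau\bigr).$$

Suppose that $\tau\in\cA$ satisfies the conclusions of Lemma~\ref{finite}. Take a bad $\Gamma\in\I(v)$, and let $i_0$ be such that Lemma~\ref{lower} applies for $i\ge i_0$. Let $n$ be large. By Lemma~\ref{finite}(iii), applied to $\Gamma$ stopped at its first vertex of norm $n$, there are at least $cn-i_0$ edges $e=\{x_i,x_{i+1}\}\subset B_n$ with $i\ge i_0$ and $\tau_e\ge b$. Let $e$ be one of them, and suppose that $\tau_e^*\le b-\delta$. By Lemma~\ref{lower}, $\tau^{(e)}\notin\cA$ and every frame of $\tau^{(e)}$ has a member that uses $e$. The part of that member before $e$ is $\tau$-optimal and ends in $B_n$, so it has fewer than $Ln$ edges by Lemma~\ref{finite}(ii). Thus $e$ is $n$-pivotal for $\tau^{(e)}$. This shows that $q_n(e)\ge p$ for at least $cn-i_0$ edges. Hence, for every finite set $K\subset E^d$,
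\begin{equation}\label{many}
\liminf_{n\to\infty}\frac1n\sum_{e\notin K}q_n(e)\ge cp\qquad\text{almost surely on }\cA .
\end{equation}

Now let $\cC$ be a cylinder event, determined by the weights in a finite set $K$. For $e\notin K$, we have $\tau^{(e)}\in\cC$ if and only if $\tau\in\cC$. Since $\tau^{(e)}$ has the same law as $\tau$, the bound \eqref{few} gives
\begin{align*}
(k+1)Ln\,\P(\cC\setminus\cA)
&\ge\sum_{e\notin K}\P\bigl(\tau\in\cC\setminus\cA,\ e\text{ is $n$-pivotal for }\tau\bigr)\\
&=\sum_{e\notin K}\P\bigl(\tau\in\cC,\ \tau^{(e)}\notin\cA,\ e\text{ is $n$-pivotal for }\tau^{(e)}\bigr)\\
&\ge\E\Bigl[\sum_{e\notin K}q_n(e);\ \cA\cap\cC\Bigr].
\end{align*}
Divide by $n$. By Fatou's lemma and \eqref{many},
$$(k+1)L\,\P(\cC\setminus\cA)\ge cp\,\P(\cA\cap\cC).$$
The constants do not depend on $\cC$. Taking cylinder events with $\P(\cA\bigtriangleup\cC)\to0$, we obtain $\P(\cA)=0$.
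\end{proof}

\begin{remark}\label{conv}
The conventions of \cite{Nak18} differ from ours in two ways, and Theorem~\ref{main} holds under either reading.

First, self-avoidance is not imposed there explicitly. This matters only if $\P(\tau_e=0)>0$. In that case, allowing repeated vertices makes every $\cN_v$ infinite, because a geodesic could end by oscillating on any edge of weight zero.

Second, $\cN$ and $\cN_v$ are written there as maxima over $\N\cup\{\infty\}$. Our suprema are attained in this sense. Indeed, a digraph with $k$ disjoint outward infinite paths for every $k$ has infinitely many disjoint ones; this is the directed form of Halin's theorem \cite[Theorem 1.1]{GKR24}. Apply it to the arcs $x\to y$ with $t(v,y)=t(v,x)+\tau_{\{x,y\}}$. Every member of $\I(v)$ is a directed path in this digraph, and every infinite directed path shares a tail with a member of $\I(v)$, as in Lemma~\ref{good}. So if $\cN_v=\infty$, then $\I(v)$ contains an infinite pairwise distinct family.
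\end{remark}

\section{Appendix}
\subsection{Proof of Lemma~\ref{finite}}
We use the following results.
\begin{enumerate}
\item[(A)] \emph{The shape theorem} (\cite{CD81,Kes86}; see also \cite[Chapter 2]{50}). If $\E\tau_e<\infty$ and $\P(\tau_e=0)<p_c(d)$, then $\mu_F(x)=\lim_{n}\E t(0,nx)/n$ extends to a norm on $\R^d$, and almost surely $t(0,x)=\mu_F(x)+o(|x|_1)$ as $|x|_1\to\infty$.
\item[(B)] \emph{Kesten's path estimate} \cite[Proposition 5.8]{Kes86}. If $\P(\tau_e=0)<p_c(d)$, there are $\alpha,c_1,c_2>0$ such that, for all $r\in\N$,
$$\P\bigl(\text{some path $\gamma$ from $0$ has at least $r$ edges and }t(\gamma)<\alpha r\bigr)\le c_1e^{-c_2r}.$$
\item[(C)] \emph{The van den Berg--Kesten comparison} \cite{BK93}. Let $G\ne F$ be a useful distribution with finite mean that stochastically dominates $F$. Then there is $\kappa>0$ such that $\mu_G(x)\ge\mu_F(x)+\kappa|x|_1$ for all $x\in\Z^d$. The statement in \cite{BK93} concerns a coordinate direction; for the form that is uniform in the direction, see \cite[Theorem 1.1 and Section 2]{Gor24}.
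\end{enumerate}

\begin{proof}[Proof of Lemma~\ref{finite}]
A useful distribution has $\P(\tau_e=0)<p_c(d)$, so (A) and (B) apply. Part (i) follows from (A).

By (A), there is a constant $M$ such that almost surely $\max_{x\in B_n}t(0,x)\le Mn$ for all large $n$. Take an integer $L>M/\alpha$. By (B) and the Borel--Cantelli lemma, almost surely for all large $n$, every path from $0$ with at least $Ln$ edges has time greater than $Mn$. This proves (ii).

For (iii) we use the same comparison as \cite[Section 3.1]{Nak18}. A useful distribution is not a point mass, so there is $b>F^-$ with $\P(\tau_e\ge b)>0$. Let $\tau^+_e=\tau_e+\mathbf 1_{\{\tau_e\ge b\}}$, with distribution $G$ and passage times $t^+$. Since $G$ agrees with $F$ on $[0,b)$, it is useful, and (C) applies. If $\gamma$ is a $\tau$-optimal path from $v$ to $x$, then
$$\sharp\{e\in\gamma\mid\tau_e\ge b\}=t^+(\gamma)-t(\gamma)\ge t^+(v,x)-t(v,x).$$
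Replacing $v$ by $0$ changes the right-hand side by an amount bounded in $x$. So by (A) and (C), it is almost surely at least $\kappa|x|_1-o(|x|_1)$. This proves (iii) with $c=\kappa/2$.
\end{proof}

\begin{remark}
If $\P(\tau_e=F^-)<p_c(d)$, and in particular if $F$ is continuous, then (C) is not needed. Choose $b>F^-$ with $\P(\tau_e<b)<p_c(d)$. Then (iii) follows from (B), applied to the weights $\mathbf 1_{\{\tau_e\ge b\}}$.
\end{remark}

\end{document}
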